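\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\qedsymbol}{$\blacksquare$}
\renewcommand{\proofname}{{\upshape\bfseries Proof}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\tX}{{\widetilde X}}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}

\title{The Holonomy of Hyperbolic Monopole Moduli Spaces}
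\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The complexified moduli space of $SU(2)$ hyperbolic monopoles has a canonical torsion-free connection, which takes the place of the Levi-Civita connection of the Euclidean hyperk\"ahler metric. We determine its restricted holonomy group for every charge $k$ and every half-integer mass $m$. The group is trivial if $k=1$ or $m=1/2$. For $m\ge1$ it is $Sp(4,\C)$ in charge $2$ and the whole of $SL(2k,\C)$ in every charge $k\ge3$. In this last range the geometry is therefore not hyperk\"ahler, even locally and after complexification. This disproves a conjecture of Nash and shows that the contact structure behind Hitchin's Einstein metrics in charge $2$ has no counterpart in higher charge, except in mass $1/2$.
\end{abstract}

\section{Overview and statement of results}
\subsection{A short history of the problem}
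A monopole on an oriented Riemannian $3$-manifold is a solution of the Bogomolny equations $F_A=*\nabla_A\Phi$ with suitable behaviour at infinity. We take the gauge group to be $SU(2)$. On $\R^3$ the gauged monopoles of charge $k$ form a hyperk\"ahler manifold of dimension $4k$ \cite{AH}. On hyperbolic space, where their study was begun by Atiyah \cite{A1}, there is such a moduli space for each value $m>0$ of the mass, the limit of $\|\Phi\|$ at infinity. Here the usual $L^2$ metric diverges, and one wants to know what remains of hyperk\"ahler geometry.

Two results suggested that a good deal remains. The first is due to Hitchin \cite{H2,H3}, who found self-dual Einstein metrics on the spaces of centred monopoles of charge $2$. They come from a holomorphic contact structure on a twistor space, and they made quaternionic K\"ahler geometry the natural candidate in higher charge. The construction has resisted generalisation (see the introductions of \cite{BS,FH1}).

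The second is due to Nash \cite{N}, who obtained the complexified moduli space by deforming spectral curves. He described its tangent bundle as a product $E\otimes\C^2$ and found a skew form on $E$, just as for a complexified hyperk\"ahler manifold. He also constructed a twistor space $Z_k^L\to\PP^1$ and conjectured \cite[Conjecture 4.3.4]{N} that its fibres carry a holomorphic symplectic form with values in $\cO(2)$. The complexified moduli space would then be complex hyperk\"ahler, and only the reality conditions would distinguish it from the Euclidean case.

Bielawski and Schwachh\"ofer \cite{BS} identified the real structure behind the product $E\otimes\C^2$, which they called pluricomplex, and established its existence on a dense open set. They observed that it determines a unique torsion-free connection, the Obata connection, with holonomy in $GL(E)$. More recently Franchetti and Harland \cite{FH1,FH2} have defined a finite complex-valued $L^2$ metric. The holonomy group of the connection, which decides whether the geometry is hyperk\"ahler, does not appear to have been determined.

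\subsection{Summary of results}
Except in section \ref{OpenSect} we assume that $2m$ is an integer, so that monopoles are circle-invariant instantons on $S^4$. Our main result is

\medskip\noindent
{\bf Theorem \ref{MainThm}.} {\sl The restricted holonomy group of the complexified moduli space of hyperbolic monopoles of charge $k$ and mass $m$, acting on $E\simeq\C^{2k}$, is
\begin{itemize}
\item trivial, if $k=1$ or $m=1/2$,
\item $Sp(4,\C)$, if $k=2$ and $m\ge1$,
\item $SL(2k,\C)$, if $k\ge3$ and $m\ge1$.
\end{itemize}}

The first case is elementary, and the symplectic form in the second reflects Hitchin's metrics. The substance is the third case. It says that the geometry is in general the complex form of $SL(k,\mathbb H)$ geometry, with no further reduction. Both of the expectations above therefore fail.

\medskip\noindent
{\bf Corollary \ref{MainCor}.} {\sl Let $k\ge3$ and $m\ge1$. There is no neighbourhood of the twistor line of a monopole on which $Z_k^L$ has a non-zero $\cO(2)$-valued fibrewise $2$-form, and none on which the centred twistor space has a contact structure.}
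\medskip

In {\bf section \ref{HankelSect}} we regard monopoles as rational curves on a variety $X$ of Hankel matrices. Projectively $X$ is an open set in a Schwarzenberger bundle, whose use for centred monopoles goes back to \cite{H3}. We also prove a vanishing theorem, since our argument needs the connection at every monopole. In {\bf section \ref{ConnSect}} we describe the connection by means of the second fundamental form of $X$, and we show that parallel forms are the same as certain global holomorphic forms on a finite cover of $X$. In {\bf section \ref{HolSect}} we classify these forms by their behaviour where the rank of the Hankel matrix drops. This gives the holonomy group without a calculation of the curvature. Masses with $2m\notin\Z$ are discussed in {\bf section \ref{OpenSect}}, where we obtain only a generic result.

\section{Monopoles and Hankel matrices}\label{HankelSect}
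\subsection{Definitions and elementary properties}
Put $n=2m$ and $N=n+k$. Let $U$ and $V$ be $2$-dimensional vector spaces with fixed area forms and let $U_0=U\setminus0$. Spectral curves lie in $\PP(U)\times\PP(V)$, and we use the letters $z$ and $w$ on the two factors. Let
\[
R=H^1(\PP(V),\cO(-n-2k)).
\]
In an affine coordinate $w$ we identify $H^1(\PP(V),\cO(-j))$ with the space of Laurent series in $w^{-1}$ modulo polynomials and terms $O(w^{-j})$. Binary forms act on these spaces by multiplication, and for $f\in R$ the map $q\mapsto qf$ is given by a Hankel matrix.

\begin{definition}
Let $\overline X\subset R$ be the set of elements killed by a non-zero form of degree $k$. Let $X\subset\overline X$ consist of those not killed by a non-zero form of degree $k-1$.
\end{definition}

If $q\ne0$ has degree $k$ and divisor $D$, the sequence
\[
0\to\cO(-n-2k)\overset{q}{\longrightarrow}\cO(-N)\to\cO_D(-N)\to0
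\]
gives an isomorphism $\delta_q$ from $H^0(\cO_D(-N))$ onto the kernel of $q$ in $R$. Thus $\overline X$ is the image of a rank $k$ vector bundle over $\PP^k$. In the same way $\dim(\overline X\setminus X)\le2k-2$. We write $\Rat_k$ for the space of fractions $p/q$ in lowest terms with $q$ monic of degree $k$ and $\deg p<k$.

\begin{lemma}\label{XLemma}
$X$ is the set of elements $f=\delta_qu$ with $u$ a unit, and $f$ determines $q$ up to scale. It is smooth of dimension $2k$, with
\[
T_fX=\{g\in R\mid q^2g=0\}.
\]
Expansion at infinity identifies $\Rat_k$ with the open subset on which $q(\infty)\ne0$.
\end{lemma}
\begin{proof}
A form $q'$ of degree $j\le k$ kills $\delta_qu$ if and only if $q'u=0$ on $D$, because $H^0(\cO(j-N))=0$. If $u$ is a unit this forces $q$ to divide $q'$. If not, we can take $q'$ to be $q$ with one linear factor removed. This proves the first statement. Since the kernel of $q\mapsto qf$ has constant dimension, $[q]$ is a regular function of $f\in X$.

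When $q$ is monic and $u$ is represented by $p$, we have $\delta_qu=p/q$. This gives the chart, and such charts cover $X$. The derivatives of $p/q$ are the fractions $g/q^2$ with $\deg g<2k$, and these make up the kernel of $q^2$.
\end{proof}

Write $q=\prod\langle v_i,\cdot\rangle$ with $v_i\in V$, and for $f=\delta_qu$ set $\rho(q,f)=\prod u(v_i)$. This does not depend on the factorisation and it is $SL(V)$-invariant. If $q=t\prod(w-x_i)$ and $f=p/\prod(w-x_i)$, then
\begin{equation}\label{rhoEq}
\rho=t^{-n}\Res,\qquad\text{where }\Res=\prod p(x_i).
\end{equation}

\begin{definition}
Let $\tX$ be the set of pairs $(q,f)$ with $f\in X$, $q\ne0$, $qf=0$ and $\rho(q,f)=1$. Let $\C^*$ act by $\lambda\cdot(q,f)=(\lambda^kq,\lambda^nf)$. A differential form $\alpha$ has weight $j$ if $\lambda^*\alpha=\lambda^j\alpha$.
\end{definition}

\begin{lemma}\label{CoverLemma}
$\tX\to X$ is the universal covering and is cyclic of degree $n$. Every algebraic line bundle on $X$ becomes trivial on $\tX$.
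\end{lemma}
\begin{proof}
By \eqref{rhoEq} the map is an unramified cyclic covering of degree $n$. The resultant induces an isomorphism $\pi_1(\Rat_k)\simeq\Z$ \cite[\S6]{S}, so $\tX$ is connected. The complement of $\Rat_k$ in $X$ is the irreducible divisor $t=0$, and $\Res$ winds $n$ times on a small loop around it. Hence $\pi_1(X)$ has order at most $n$.

As $\Rat_k$ is open in $\C^{2k}$, the same divisor generates the Picard group of $X$. On $\tX$ it is the divisor of the function $t$.
\end{proof}

\subsection{Twistor lines}
\begin{definition}
A twistor line is a homogeneous polynomial map $F:U\to R$ of degree $n$ with $F(U_0)\subset X$. Equivalently it is a section of $(U_0\times X)/\C^*\to\PP(U)$.
\end{definition}

Let us compare this with \cite[\S4.3.3]{N}. Let $Y$ be the space of pairs $(D,u)$, where $D$ is an effective divisor of degree $k$ on $\PP(V)$ and $u$ is a unit of $\cO_D(-N)$. Let $\C^*$ scale $u$ by $\lambda^N$. Nash's space $Z_k^L$ is the open subset of $(U_0\times Y)/\C^*$ on which $\{[z]\}\times D$ misses the anti-diagonal. His complexified moduli space is a family of sections, namely of curves $S\in|\cO(k,k)|$ with a trivialisation of $\cO_S(N,-N)$.

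The map $(q,\delta_qu)\mapsto(D,u)$ is an equivariant unramified covering $\tX\to Y$ of degree $N$. So the two twistor spaces have the common covering $(U_0\times\tX)/\C^*$. Sections lift to it, and we may identify the two spaces, and their families of sections, near any section. The quotient $\PP(X)=Y/\C^*$, of dimension $2k-1$, is the \emph{centred twistor space}.

A twistor line lifts to an equivariant map $(\psi,F):U_0\to\tX$, where $\psi$ has bidegree $(k,k)$. By lemma \ref{XLemma} its normal bundle $\cN_F$ is the kernel of the surjection
\[
\psi^2:R\otimes\cO(n)\to H^1(\PP(V),\cO(-n))\otimes\cO(n+2k)
\]
on $\PP(U)$. It has rank $2k$ and degree $n(n+2k-1)-(n+2k)(n-1)=2k$. We call $F$ \emph{balanced} if $\cN_F\simeq\cO(1)^{2k}$, which is the same as $H^0(\cN_F(-2))=0$.

The following theorem collects what we need about monopoles. It is due to Atiyah \cite{A1,A2}; see also \cite{BA} for half-integer mass and \cite[\S\S8--9]{BS}. Let $\C^*$ act on $\PP^3=\PP(U\oplus V)$ by scaling $V$.

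\begin{theorem}[Atiyah]\label{AtiyahThm}
A monopole of charge $k$ and mass $n/2$ determines an $SU(2)$ instanton on $S^4$. Its Ward transform $\cW\to\PP^3$ is equivariant for a double cover of $\C^*$, and $\cW(k)$ has eigensections $s_+,s_-$ with the following properties.
\begin{enumerate}
\item[(i)] $s_+$ has no zero outside $\PP(U)$ and $s_-$ has none outside $\PP(V)$. The form $\psi=s_+\wedge s_-$ has bidegree $(k,k)$. It defines the spectral curve $S$, which is real and misses the anti-diagonal.
\item[(ii)] Over $S$ we have $s_-=us_+$, where $u$ trivialises $\cO_S(N,-N)$.
\item[(iii)] Let $M$ be the gauged moduli space, whose points are the pairs $(S,u)$ with $u$ normalised by the reality condition. Fix $z\in U_0$ and choose $w$ so that the anti-diagonal meets $\{[z]\}\times\PP(V)$ at $w=\infty$. Let $q$ be the monic equation of $S$ on this line and let $p$ represent the restriction of $u$. Then $(S,u)\mapsto p/q$ is a homeomorphism $M\to\Rat_k$.
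\end{enumerate}
\end{theorem}

Using $u^{-1}$ in (iii) makes no difference, since inversion modulo $q$ is an automorphism of $\Rat_k$. We write $X_z\simeq\Rat_k$ for the chart of $X$ given by the choice of $w$ in (iii).

The twistor line of a monopole is $F(z)=\delta_{\psi(z,\cdot)}u(z,\cdot)$. Up to scale this is the extension class of the Atiyah--Ward construction. Note that $F(z)$ lies in $X_z$ and is a non-zero multiple of the rational map in (iii).

\subsection{A vanishing theorem}
In the notation of \cite{N} the next result says that $H^0(S,\hat N(-2,0))=0$. This is the condition needed in \cite{BS} for the structure to be pluricomplex.

\begin{theorem}\label{VanishThm}
The twistor line of every monopole is balanced.
\end{theorem}
\begin{proof}
There is nothing to prove if $n=1$. Otherwise a section of $\cN_F(-2)$ is an element $\beta\in S^{n-2}U^*\otimes R$ with $\psi^2\beta=0$. Let $P=\PP^3\setminus\PP(U)$. Projection to $\PP(V)$ gives
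\[
H^1(P,\cO(-2k-2))=\bigoplus_{a\ge0}S^aU^*\otimes H^1(\PP(V),\cO(-2k-2-a)),
\]
and we regard $\beta$ as an element of the summand $a=n-2$. We shall show that
\[
\beta s_+^2\in H^1(P,S^2\cW(-2))
\]
extends to $\PP^3$. By the Leray sequence of the inclusion $P\subset\PP^3$, it is enough that this class vanish on $\C\times(V\setminus0)$ for each of two invariant affine charts $\C\times V$ covering $\PP(U)$.

On such a chart $s_-$ has no zero. Choose an eigensection $e$ with $e\wedge s_-=1$. Then $s_+=\psi e+\varphi s_-$, where $\varphi$ is a polynomial, homogeneous in $w$. Over $S$ it equals $u^{-1}$, so its degree in $w$ is $N$. The components of $\beta s_+^2$ are $\beta\psi^2$, $2\beta\psi\varphi$ and $\beta\varphi^2$. The first is zero by hypothesis. The others take values in $H^1(\PP(V),\cO)$ and $H^1(\PP(V),\cO(n))$, which vanish. So the class extends. But $H^1(\PP^3,\mathcal G(-2))=0$ for the Ward transform $\mathcal G$ of any unitary instanton \cite{H1}, and hence $\beta s_+^2=0$.

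It follows that $\beta$ is the coboundary of a section $\sigma$ of the cokernel of
\[
s_+^2:\cO(-2k-2)\to S^2\cW(-2)
\]
on $P$. This cokernel has subbundle $\cO(-2)$ and quotient $\cO(2k-2)$, the projection being contraction with $s_+^2$. Grade all these spaces by the degree in $w$. By (i) and (ii), $s_+^2$ has degree $k+N=n+2k$. So $\beta s_+^2$ has degree $0$, and we may take $\sigma$ of degree $0$. Its image in $H^0(P,\cO(2k-2))$ is a polynomial of total degree $2k-2$ and of degree $n+2k$ in $w$, and is therefore zero. Since $H^0(P,\cO(-2))=0$ we obtain $\sigma=0$ and $\beta=0$.
\end{proof}

By Kodaira's theorem \cite{K} the balanced twistor lines form a complex manifold of dimension $4k$. We denote by $M^\C$ the connected component which contains the monopoles. This is the complexified moduli space.

\section{The canonical connection}\label{ConnSect}
\subsection{A formula for the connection}
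For $F\in M^\C$ let
\[
E_F=H^0(\cN_F(-1))=\{\xi\in S^{n-1}U^*\otimes R\mid\xi(z)\in T_{F(z)}X\text{ for all }z\in U_0\}.
\]
Multiplication gives Nash's decomposition $TM^\C\simeq E\otimes U^*$. For every $z\in U_0$, evaluation is an isomorphism
\begin{equation}\label{EvalIso}
E_F\simeq T_{F(z)}X.
\end{equation}
In particular the map $ev:M^\C\times U_0\to X$, $(F,z)\mapsto F(z)$, is a submersion.

Let $\mathrm{II}$ be the second fundamental form of $X\subset R$. For $\eta,\xi\in E_F$, the element $\mathrm{II}(\eta(z),\xi(z))$ of $R/T_{F(z)}X$ is homogeneous of degree $n-2$ in $z$. Since $\cN_F(-2)$ has no cohomology, it has a unique polynomial lift $b(\eta,\xi)\in S^{n-2}U^*\otimes R$. For $\ell\in U^*$ and a local section $\xi$ of $E$, put
\begin{equation}\label{ConnEq}
\nabla_{\ell\eta}\,\xi=\partial_{\ell\eta}\,\xi-\ell\,b(\eta,\xi).
\end{equation}
The normal components cancel, so this is a connection on $E$. The induced connection on $E\otimes U^*$ is torsion-free because $b$ is symmetric. It is therefore the Obata connection, which is unique \cite[\S5]{BS}.

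\begin{lemma}\label{ParallelLemma}
A local section of $\wedge^pE^*$, or a local subbundle of $E$, is parallel if and only if under \eqref{EvalIso} it is locally constant along the fibres of $ev$. For it to be parallel, it is enough that this hold for each fixed $z$.
\end{lemma}
\begin{proof}
Let $(\dot F,y)$ be tangent to a fibre of $ev$ at $(F,z)$. Choose $\ell,\ell_0\in U^*$ with $\ell(z)=1$, $\ell_0(z)=0$ and $\ell_0\neq0$. The derivative $\eta=\partial_yF$ lies in $E_F$, and $\dot F=-\ell\eta+\ell_0\eta'$ for some $\eta'\in E_F$. Differentiating the condition $\xi(z)\in T_{F(z)}X$ in the direction $y$ shows that $b(\eta,\xi)=\partial_y\xi$. So
\[
(\nabla_{\dot F}\xi)(z)=\partial_{\dot F}\xi(z)+\partial_y\xi(z),
\]
which is the ordinary derivative of $\xi(z)$ along the fibre. The lemma follows, since the vectors $\dot F$ with $y=0$ already span $T_FM^\C$ as $z$ varies.
\end{proof}

Suppose that $\alpha$ is a holomorphic $p$-form of weight $p$ on $\tX$, or just near a lifted twistor line. For $\xi_i\in E_F$ the function $\alpha(\xi_1(z),\dots,\xi_p(z))$ is homogeneous of degree $0$ on $U_0$, and so is constant. By the lemma $\alpha$ defines, locally on $M^\C$, a parallel section of $\wedge^pE^*$.

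We also recall the shape of the curvature. By the lemma $\nabla$ is flat along the submanifolds $F(z)=\mathrm{const}$, whose tangent spaces are $E\otimes\ell_0$. So the curvature on the pair $\ell\eta,\ell'\eta'$ is $(\ell\wedge\ell')A(\eta,\eta')$ for some $A\in S^2E^*\otimes\End E$. The Bianchi identity for $\ell\eta_1,\ell\eta_2,\ell'\eta_3$ reads $A(\eta_2,\eta_3)\eta_1=A(\eta_1,\eta_3)\eta_2$. Thus, if $\h$ is the holonomy algebra,
\begin{equation}\label{CurvEq}
A\in\h^{(2)}=(S^2E^*\otimes\h)\cap(S^3E^*\otimes E).
\end{equation}

\subsection{From parallel forms to global forms}
The next result is where Atiyah's rational maps are used.

\begin{proposition}\label{DescentProp}
\begin{enumerate}
\item[(i)] Every parallel section of $\wedge^pE^*$ on the universal cover of $M^\C$ comes from a holomorphic $p$-form of weight $p$ on $\tX$.
\item[(ii)] Every parallel subbundle of $E$ on $M^\C$ comes from a $\C^*$-invariant holomorphic subbundle of $TX$.
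\end{enumerate}
\end{proposition}
\begin{proof}
Normalise $\psi$ continuously over $M$, using reality. The multiples of the twistor lines of monopoles then form a continuous family $F_y\in M^\C$, with $y\in\C^*\times M$. By theorem \ref{AtiyahThm}(iii) and invariance of domain, the map $(y,z)\mapsto(F_y(z),z)$ is a fibre bundle with fibre $\C^*$ over
\[
\Omega=\{(f,z)\in X\times U_0\mid f\in X_z\}.
\]
Let $\Pi$ be the universal cover of $\C^*\times M$ in case (i), and $\C^*\times M$ itself in case (ii). Then $\Pi\times U_0\to\Omega$ is again a fibre bundle.

By lemma \ref{ParallelLemma}, each point $(y,z)\in\Pi\times U_0$ gives a germ of a form, or of a subbundle, at $F_y(z)\in X$. This germ varies continuously in the space of germs, so it is constant along any path on which $F_y(z)$ is constant. Let $\mathcal R$ be the connected set of all these germs. We claim that $\mathcal R\to X$ is a covering.

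Fix $z_0$ and a ball $B\subset X_{z_0}$. For $f\in B$, the set of $z$ with $f\in X_z$ is the complement of at most $k$ lines in $U$, and is connected. Lifting paths in this set, we see that every element of $\mathcal R$ over $B$ arises with $z=z_0$. Each component of the inverse image of $B$ in $\Pi\times\{z_0\}$ is the product of $B$ with a connected space. It therefore gives a single holomorphic section over $B$. Two such sections coincide or have no germ in common, and the claim follows.

In case (ii) there is only one component, so $\mathcal R=X$. In case (i), $\tX$ covers $\mathcal R$ by lemma \ref{CoverLemma}. The behaviour under $\C^*$ follows on replacing $z$ by $\lambda z$, since $F$ has degree $n$ and elements of $E_F$ have degree $n-1$.
\end{proof}

\section{The holonomy group}\label{HolSect}
\subsection{Two invariant forms}
On a dense open subset of $X$ we use the local coordinates given by partial fractions,
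\[
f=\sum_{i=1}^k\frac{c_i}{w-x_i}.
\]
In these coordinates $\tX$ has the equation
\begin{equation}\label{tEq}
t^n=\pm\prod_ic_i\prod_{i<j}(x_i-x_j)^2,
\end{equation}
and $x_i$, $c_i$, $t$ have weights $0$, $n$, $k$. By Serre duality $f$ is the functional $g\mapsto\sum c_ig(x_i)$ on forms of degree $n+2k-2$. So the action of $SL(V)$ is generated by the translations, which fix $c_i$ and $t$, together with
\begin{equation}\label{InvEq}
x_i\mapsto-1/x_i,\qquad c_i\mapsto x_i^{n+2k-2}c_i,\qquad t\mapsto t\prod x_i.
\end{equation}

\begin{lemma}\label{FormsLemma}
The form $\Theta=t^2\bigwedge_i(d\log c_i\wedge dx_i)$ is a holomorphic volume form of weight $2k$ on $\tX$. If $k=2$, then
\[
\theta=t\left((x_1-x_2)\,d\log(c_1/c_2)+(n+2)\,d(x_1+x_2)\right)
\]
is holomorphic on $\tX$, and $\omega=d\theta$ is a symplectic form of weight $2$.
\end{lemma}
\begin{proof}
Both $\Theta$ and $\theta$ are unchanged by translations and by the substitution \eqref{InvEq}. It is therefore enough to examine them over $\Rat_k$. There $\Theta$ is $\pm t^2/\Res$ times the standard volume form in the coefficients of $p$ and of the monic denominator.

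For $k=2$ we have $c_1/c_2=-p(x_1)/p(x_2)$. So $\theta$ is holomorphic in $(x_1,x_2,p,t)$, and it is symmetric in $x_1,x_2$. It thus descends to a holomorphic form across $x_1=x_2$. Finally $\omega^2$ is a non-zero constant multiple of
\[
t\,dt\wedge d\log(c_1/c_2)\wedge dx_1\wedge dx_2,
\]
and hence, by \eqref{tEq}, of $\Theta$.
\end{proof}

\subsection{Where the rank drops}
Transversally to the matrices of rank $k-1$, the variety $\overline X$ is the cone over a rational normal curve of degree $n$. Local product structures of this kind are known for Hankel varieties (see, for example, \cite{B}). We need the following explicit consequence. Put $c_1=s^n$, and grade forms by their degree in $s$, counting $ds$ as having degree one.

\begin{lemma}\label{BoundaryLemma}
Let $k\ge2$ and $n\ge2$. A holomorphic form $\alpha$ on $\tX$ has no terms of negative degree in $s$. Its part of degree $0$ is a form in the variables $(c_j,x_j)_{j\ge2}$ alone. Its part of degree $1$ is
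\begin{equation}\label{DegOneEq}
v_0\beta_0+v_1\beta_1+dv_0\wedge\beta_0'+dv_1\wedge\beta_1',
\end{equation}
where the $\beta_a$ and $\beta_a'$ are forms in $(c_j,x_j)_{j\ge2}$ alone and
\begin{equation}\label{vEq}
v_0=s\prod_{j\ge2}(x_1-x_j)^{2/n},\qquad v_1=x_1v_0.
\end{equation}
\end{lemma}
\begin{proof}
We add one step to a continued fraction. For $p'/q'\in\Rat_{k-1}$ let $P,Q$ be the polynomials with $Pq'-Qp'=1$ and $\deg Q\le k-2$. For $v\in\C^2$ put $h=\sum_{j=0}^nv_0^{n-j}v_1^jw^{-j-1}$ and
\[
\Psi(p'/q',v)=\frac{p'+Ph}{q'+Qh}=\frac{p'}{q'}+\frac{h}{q'(q'+Qh)}\in R.
\]
This depends only on $h$ modulo $O(w^{-n-2})$. If $v_0\ne0$ we may therefore replace $h$ by $\gamma/(w-x)$, where $\gamma=v_0^n$ and $x=v_1/v_0$. Then
\begin{equation}\label{PsiEq}
\Psi=\frac{(w-x)p'+\gamma P}{(w-x)q'+\gamma Q}\in\Rat_k.
\end{equation}
By continuity $\Psi$ always takes values in $\overline X$.

Suppose that a non-zero form $g$ of degree $k-1$ kills $\Psi(p'/q',v)$. Since $\Psi-p'/q'=O(w^{1-2k})$, the fraction $gp'/q'$ is a polynomial plus $O(w^{-k})$. It is thus a polynomial, and $g$ is a multiple of $q'$. Then $h/(q'+Qh)=O(w^{-n-k-1})$, which forces $v=0$. So $\Psi$ maps $\Rat_{k-1}\times(\C^2\setminus0)$ into $X$. Over a ball in $\Rat_{k-1}$ it lifts to $\tX$, and by Hartogs' theorem the pull-back of $\alpha$ extends holomorphically across $v=0$.

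Now write $p'/q'=\sum_{j\ge2}c_j'/(w-x_j')$ and take $x\ne x_j'$. By \eqref{PsiEq} the coordinates $(c_i,x_i)$ of $\Psi$ are holomorphic in $(\gamma,x,c',x')$ near $\gamma=0$, with
\[
c_1=\gamma/q'(x)^2+O(\gamma^2),\qquad(x_1,c_j,x_j)=(x,c_j',x_j')+O(\gamma).
\]
These relations can be inverted. We find that $(c_j',x_j')=(c_j,x_j)+O(s^n)$, and that $v$ is given by \eqref{vEq} up to $O(s^{n+1})$. As $n\ge2$, the errors do not affect degrees $0$ and $1$. The lemma follows from the Taylor expansion of $\Psi^*\alpha$ in $v$.
\end{proof}

\subsection{Classifying the forms}
\begin{proposition}\label{FormsProp}
Let $k\ge2$, $n\ge2$ and $0<p<2k$. If $\alpha$ is a non-zero holomorphic $p$-form of weight $p$ on $\tX$, then $k=p=2$ and $\alpha$ is a constant multiple of $\omega$.
\end{proposition}
\begin{proof}
We may assume that $\alpha$ is an eigenvector of the covering group. By \eqref{tEq} it then has a Laurent expansion
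\[
\alpha=\sum_ec_1^{e_1/n}\cdots c_k^{e_k/n}\,\alpha_e,
\]
in which all the integers $e_i$ that occur lie in one class modulo $n$. Each $\alpha_e$ is a sum of monomials in the $d\log c_i$ and $dx_i$, whose coefficients are locally holomorphic functions of $x_1,\dots,x_k$. The weight condition says that $\sum e_i=p$.

Consider a monomial which occurs in $\alpha_e$, and let $\epsilon_i\in\{0,1,2\}$ be the number of its factors with index $i$. Apply lemma \ref{BoundaryLemma} with $i$ in place of $1$. It shows that $e_i\ge0$, that $\epsilon_i=0$ if $e_i=0$, and that $\epsilon_i\le1$ if $e_i=1$. So $\epsilon_i\le e_i$ in every case. But $\sum\epsilon_i=p=\sum e_i$, and hence
\[
e_i=\epsilon_i\in\{0,1,2\}\qquad\text{for all }i.
\]
The $e_i$ are congruent modulo $n$, and they are neither all $0$ nor all $2$. This leaves two cases.

\medskip\noindent
\emph{Case 1: $n=2$ and each $e_i$ is $0$ or $2$.} Here $\alpha$ descends to $X$ and
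\[
\alpha=\sum_{|I|=p/2}g_I\bigwedge_{i\in I}(dc_i\wedge dx_i).
\]
By lemma \ref{BoundaryLemma}, $g_I$ depends only on the $x_i$ with $i\in I$. Given $I$, relabel so that $1\in I$ and $2\notin I$. Take the coefficient of $\bigwedge_{j\in I\setminus1}(dc_j\wedge dx_j)$ and fix the variables with index $j\ge3$. Since $\alpha$ is symmetric in the indices, we obtain
\[
g(x_1)\,dc_1\wedge dx_1+g(x_2)\,dc_2\wedge dx_2,
\]
where $g$ is $g_I$ regarded as a function of its first variable. This form must be holomorphic on the part of $\Rat_2$ where the poles avoid $x_3,\dots,x_k$. Pull it back to the family $\kappa/((w-x)^2-\varepsilon^2)$, with $x$ fixed and $\kappa\ne0$. We have $x_{1,2}=x\pm\varepsilon$ and $c_1=-c_2=\kappa/2\varepsilon$, so the result is
\[
\frac{g(x+\varepsilon)+g(x-\varepsilon)}{2\varepsilon}\,d\kappa\wedge d\varepsilon.
\]
Regularity at $\varepsilon=0$ gives $g(x)=0$. Thus $\alpha=0$, and this case does not occur.

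\medskip\noindent
\emph{Case 2: each $e_i$ is $1$.} Here $p=k$, every monomial has exactly one factor of each index, and $\alpha$ equals its part \eqref{DegOneEq}. Put $B=\beta_0'+x_1\beta_1'$ and $C=\beta_0+x_1\beta_1$. Then
\begin{equation}\label{AlphaEq}
\frac{\alpha}{v_0}=\frac1n\Big(d\log c_1+2\sum_{j\ge2}\frac{dx_1-dx_j}{x_1-x_j}\Big)\wedge B+dx_1\wedge\frac{\partial B}{\partial x_1}+C.
\end{equation}
The terms with no factor of index $1$ must cancel, so
\begin{equation}\label{CEq}
C=\frac2n\sum_{j\ge2}\frac{dx_j\wedge B}{x_1-x_j}.
\end{equation}
In particular $B$ determines $\alpha$. Since $C$ is a polynomial in $x_1$, the form $dx_j\wedge B$ vanishes at $x_1=x_j$. Each monomial of $B$ contains exactly one of $d\log c_j$ and $dx_j$. So the coefficient of a monomial containing $d\log c_j$ is divisible by $x_1-x_j$. These coefficients have degree at most one in $x_1$, and hence no monomial of $B$ contains two of the $d\log c_j$.

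By \eqref{AlphaEq} and \eqref{CEq}, no monomial of $\alpha$ contains $d\log c_j\wedge d\log c_l$ with $j,l\ne1$. Any index can play the part of $1$. If $k\ge3$ we conclude that
\begin{equation}\label{StarEq}
\text{no monomial of $\alpha$ contains two of the $d\log c_i$.}
\end{equation}

If $k=2$, divide the coefficient of $d\log c_1\wedge d\log c_2$ by $t(x_1-x_2)$. By the divisibility just proved, together with \eqref{tEq} and \eqref{vEq}, the quotient is independent of $(c_1,x_1)$. By symmetry it is constant. For $\omega$ this constant is $-2/n$. So \eqref{StarEq} holds after we subtract a multiple of $\omega$.

It remains to see that \eqref{StarEq} forces $\alpha=0$. By \eqref{AlphaEq} it implies that $B$ contains no $d\log c_j$. Then $\alpha$ contains no $d\log c_j$ with $j\ne1$. Interchanging the indices $1$ and $2$, we see that it does not contain $d\log c_1$ either. Hence $B=0$ and $\alpha=0$.
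\end{proof}

\subsection{The main theorem}
We use the following theorem of Cartan and of Kobayashi and Nagano \cite{KNa} (see also \cite{Br}). If a complex Lie algebra $\h\subset\mathfrak{gl}(E)$ acts irreducibly and $\h^{(2)}\ne0$, then $\h$ is one of $\mathfrak{gl}(E)$, $\mathfrak{sl}(E)$, $\mathfrak{sp}(E)$ and $\C\oplus\mathfrak{sp}(E)$.

\begin{theorem}\label{MainThm}
The restricted holonomy group of the complexified moduli space of hyperbolic monopoles of charge $k$ and mass $m$, acting on $E\simeq\C^{2k}$, is
\begin{itemize}
\item trivial, if $k=1$ or $m=1/2$,
\item $Sp(4,\C)$, if $k=2$ and $m\ge1$,
\item $SL(2k,\C)$, if $k\ge3$ and $m\ge1$.
\end{itemize}
\end{theorem}
\begin{proof}
If $n=1$ then $X$ is open in $R$. So $E_F=R$ and $b=0$, and the connection \eqref{ConnEq} is flat. If $k=1$, the two coefficients of $q$ are coordinates of weight $1$ on $\tX$, and their differentials give a parallel frame of $E^*$.

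Assume now that $k\ge2$ and $n\ge2$. The connection is holomorphic, so by the Ambrose--Singer theorem $\h$ is a complex Lie algebra. The form $\Theta$ shows that $\h\subset\mathfrak{sl}(E)$.

We claim that $\h$ is irreducible. If not, we shall produce a non-zero decomposable $p$-form of weight $p$ on $\tX$ with $0<p<2k$. This contradicts proposition \ref{FormsProp}, since $\omega$ is not decomposable.

Suppose first that $E=E'\oplus E''$ is a sum of non-zero $\h$-submodules. These extend to parallel subbundles on the universal cover of $M^\C$. For $\eta'\in E'$, $\eta''\in E''$ and any $\xi$, equation \eqref{CurvEq} gives
\[
A(\eta',\xi)\eta''=A(\eta'',\xi)\eta'\in E'\cap E''=0.
\]
So $A(\eta'',\xi)$ vanishes on $E'$, while the trace of $A(\eta',\xi)$ on $E'$ equals its trace on $E$, which is zero. Hence $\det E'$ is flat. A parallel volume form of $E'$, extended by zero on $E''$, gives the required form by proposition \ref{DescentProp}(i).

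If $E$ is reducible but has no such decomposition, let $E'$ be the sum of its irreducible submodules. Its codimension $p$ satisfies $0<p<2k$. The full holonomy group normalises $\h$ and so preserves $E'$. By proposition \ref{DescentProp}(ii) we obtain a $\C^*$-invariant subbundle $\mathcal F\subset TX$ of corank $p$. The ratios of the Pl\"ucker coordinates of $\mathcal F_f\subset R$ are meromorphic functions on $\PP(X)$, whose complement in $\PP(\overline X)$ has codimension at least two. By Levi's extension theorem, applied on the normalisation, they are rational. Thus $\mathcal F$ is algebraic.

By lemma \ref{CoverLemma} the line bundle $\wedge^p(TX/\mathcal F)^*$ is generated on $\tX$ by an algebraic form $\alpha$, which is decomposable. The ratio $\lambda^*\alpha/\alpha$ is a unit on $\C^*\times\tX$ which equals $1$ at $\lambda=1$, so it is $\lambda^j$ for some $j$. On the twistor line of a monopole take $\xi_1,\dots,\xi_p\in E_F$ independent modulo $E'$. Then $\alpha(\xi_1(z),\dots,\xi_p(z))$ is homogeneous of degree $j-p$ and has no zero on $U_0$. So $j=p$, and the claim is proved.

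In particular $\h\ne0$, so the curvature is non-zero somewhere and $\h^{(2)}\ne0$ by \eqref{CurvEq}. The theorem quoted above leaves only $\mathfrak{sl}(E)$ and $\mathfrak{sp}(E)$. By proposition \ref{DescentProp}(i) and the discussion after lemma \ref{ParallelLemma}, the second occurs exactly when $\tX$ has a non-zero $2$-form of weight $2$. By lemma \ref{FormsLemma} and proposition \ref{FormsProp}, this happens exactly when $k=2$.
\end{proof}

The connection is analytic, so every non-empty connected open subset of $M^\C$ has the same restricted holonomy group \cite[II.10]{KNo}. For $k\ge3$ and $m\ge1$ there is thus no non-zero parallel bilinear form on $E$, or on $TM^\C$, over any open set. In particular no non-zero rescaling of Nash's skew form is parallel, and no complex metric has $\nabla$ as its Levi-Civita connection.

\begin{corollary}\label{MainCor}
Let $k\ge3$ and $m\ge1$. There is no neighbourhood of the twistor line of a monopole on which $Z_k^L$ has a non-zero $\cO(2)$-valued fibrewise $2$-form, and none on which the centred twistor space has a contact structure.
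\end{corollary}
\begin{proof}
We take the neighbourhood to be connected and all structures to be holomorphic. An $\cO(2)$-valued fibrewise $2$-form is constant on each nearby twistor line and so defines a section of $\wedge^2E^*$. This section is parallel by the last sentence of lemma \ref{ParallelLemma}, and therefore vanishes. Since the lines sweep out an open set, the form is zero.

Suppose that $\PP(X)$ has a contact structure near the line, and let $\mathbf e$ generate the $\C^*$-action on $\tX$. Pull back a local contact form to $\tX$ and rescale it to a form $\vartheta$ with
\[
\vartheta\wedge(d\vartheta)^{k-1}=\iota_{\mathbf e}\Theta.
\]
This determines $\vartheta$ up to a $k$th root of unity, so $\vartheta$ has weight $2$. It is single-valued along the lifted twistor lines because $U_0$ is simply connected. Then $d\vartheta$ is non-zero, as $\iota_{\mathbf e}d\vartheta=2\vartheta$, and it defines a parallel section of $\wedge^2E^*$. This is impossible.
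\end{proof}

For $m=1/2$, on the other hand, $\PP(X)$ is an open subset of $\PP^{2k-1}$, and there is a contact structure in every charge.

\section{Other masses and open issues}\label{OpenSect}
Nash's twistor space is defined for every $m>0$, with $N=2m+k$ now real, and its balanced sections again carry an Obata connection. The axially symmetric spectral curve (see \cite{A1,MNS}) is
\[
S_m:\quad\prod_j\big(w-e^{2\pi ij/N}z\big)=0,\qquad j=-\tfrac{k-1}2,\dots,\tfrac{k-1}2.
\]

\begin{proposition}
Let $k\ge3$. For all but countably many $m>0$ the twistor line of $S_m$ is balanced, and its deformation space has restricted holonomy group $SL(2k,\C)$.
\end{proposition}
\begin{proof}
Near this line the twistor space is obtained from two copies of $\C\times\Rat_k$ by the gluing
\[
\tilde z=1/z,\qquad\tilde w=1/w,\qquad\tilde u=(w/z)^Nu,
\]
and the line is given by $S_m$ with $u=1$. All of this is holomorphic in $N$ on a connected complex neighbourhood of $(k,\infty)$. The fibrewise volume form
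\[
\Big(\prod_iu(x_i)\Big)^{2/N}\bigwedge_i\big(d\log u(x_i)\wedge dx_i\big)
\]
has transition function $\pm z^{-2k}$. So $\h\subset\mathfrak{sl}(E)$ whenever the line is balanced.

By theorem \ref{VanishThm} the line is balanced for $N=k+2$, and hence outside a discrete set. On the complement of that set the deformation space and its connection depend holomorphically on $N$. The holonomy algebra is spanned by the values of the curvature and its covariant derivatives at one point \cite[III.9]{KNo}. By theorem \ref{MainThm} this span has dimension $4k^2-1$ for $N=k+2$, and so it has that dimension outside a countable set.
\end{proof}

We have not excluded exceptional masses with $2m\notin\Z$, and the case $m=1/2$ shows that the holonomy can drop at an isolated value. For such masses there is no instanton on $S^4$ and the twistor space is not algebraic, so both theorem \ref{VanishThm} and the proof of irreducibility would need a different argument. The corresponding question for other gauge groups, and for the singular monopoles of \cite[Chapter 2]{N}, also remains open.

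\end{document}
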